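# Proven bounds on the snake instability of dark solitons in superfluid Fermi gases in an anisotropic harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from both sides the snake instability threshold of the stationary dark soliton of the order-parameter equation, for every trap aspect ratio $\lambda>1$. Let $\alpha=\mu/\hbar\omega_\perp$. In the unitarity limit we prove that no non-axisymmetric mode grows if $\alpha\le2.41$, and that one does grow if $\alpha\ge3.1+\min(0.6,\,0.8/\lambda^2)$. The criterion $\alpha<4.2$ of Wen, Zhao and Ma therefore does not guarantee stability at any aspect ratio. As $\lambda\to\infty$ the undecided interval is $2.46<\alpha<3.1$ at unitarity and $2.35<\alpha<2.9$ in the BEC limit. The same bounds decide whether the soliton or a solitonic vortex is the nonlinearly stable state of lowest energy in a symmetry class that contains the first bending mode. For the parameters of the MIT experiment we find at least 31 unstable azimuthal numbers.

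## I. Introduction

A planar dark soliton in a wide superfluid decays by bending its nodal plane [1]. Tight transverse confinement suppresses this snake instability [2–4], and the practical question is how tight it must be. The question became pressing for Fermi gases when long-lived solitary waves were seen near a Feshbach resonance [5]. They were later identified as solitonic vortices, the end product of the decay of a planar soliton [6].

For harmonic traps the available criteria are numerical or approximate. Wen, Zhao and Ma [7] simulated the order-parameter equation with axially symmetric initial states. They proposed that solitons in a unitary gas are stable when the local chemical potential is below $4.2\,\hbar\omega_\perp$. Cetoli *et al.* [8] estimated a value between 1.5 and 3 from Bogoliubov–de Gennes (BdG) calculations for a uniform gas. The closest work to ours is that of Muñoz Mateo and Brand [9]. They computed 2.65 for a condensate in an infinite waveguide, and their scale-separation formula gives about 2.9 at unitarity in a coarse-grained BdG model. Effective-field and variational estimates have followed [10, 11].

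Rigorous thresholds are known for strips with a uniform background, where the soliton is an explicit function [12–14]. Reference [14] describes the extension to harmonic traps as more subtle. There the soliton is not explicit and the linearized equations do not separate. At threshold the healing length is also comparable to the radius of the cloud, so there is no small parameter.

Our approach needs no approximation to the soliton. For stability we eliminate its unknown profile between two exact identities, which leaves an oscillator and an Airy problem. For instability we bound its density by an explicit function. To our knowledge, the results are the first proven finite bounds on both sides of the threshold in a three-dimensional harmonic trap.

Section II introduces the model and states the criterion. Sections III and IV prove its stable and unstable parts. Section V gives the nonlinear consequences, Sec. VI the comparison with experiment, and Sec. VII the conclusions.

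## II. Model and method

We use the order-parameter equation with a polytropic equation of state [7]. In units $\hbar=M=\omega_\perp=1$, where $M$ is the pair mass, and with the coupling absorbed into $\Psi$, it reads

$$i\partial_t\Psi=\left[-\tfrac12\nabla^2+V+|\Psi|^{2\gamma}\right]\Psi,\qquad V=\tfrac12(r^2+\epsilon^2z^2). \tag{1}$$

Here $\epsilon=1/\lambda=\omega_z/\omega_\perp\in(0,1)$, and we write $\beta=1-\epsilon^2$. The index is $\gamma=2/3$ at unitarity and $\gamma=1$ in the BEC limit. We assume $0<\gamma<2$ and work with fields for which $\nabla\Psi$ and $(1+|\mathbf r|)\Psi$ are square integrable.

The dark soliton is $\Psi=e^{-i\alpha t}u$, with $u$ real, odd in $z$ and positive for $z>0$. It exists when $\alpha>1+3\epsilon/2$. It is unique by the standard convexity argument [15], and hence axially symmetric. By elliptic regularity and Hopf's lemma, $u$ is $C^3$, it decays with its derivatives faster than any power, and $u_z>0$ on $z=0$.

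Set $W=|u|^{2\gamma}$ and

$$H=-\tfrac12\nabla^2+V-\alpha,\qquad L_-=H+W,\qquad L_+=H+(2\gamma+1)W .$$

Then $L_-u=0$. A small perturbation $\Psi=e^{-i\alpha t}(u+p+iq)$ obeys

$$\partial_tp=L_-q,\qquad \partial_tq=-L_+p . \tag{2}$$

On functions $F(r,z)\cos m\varphi$, an operator $L$ acts as $L^{(m)}=L+m^2/2r^2$. We write $L[f]=\langle f,Lf\rangle$. We call the soliton *snake-unstable* if Eq. (2) has an exponentially growing mode with $m\ge1$, and *snake-stable* otherwise.

### A. The criterion

**Theorem.** *Let $\lambda>1$.*

*(a) For any $\theta\in[0,1]$, the soliton is snake-stable if $\alpha\le\alpha_\theta$, where*

$$\alpha_\theta=1+\sqrt{1+\frac{1-\theta}{2\gamma}}-\frac{1-\theta}{2\gamma\lambda}+\frac1{2\lambda^2}+\kappa\sqrt{\frac\theta\gamma}\left(1-\frac1{\lambda^2}\right). \tag{3}$$

*Here $\kappa=(32\ell^3/297)^{1/2}=0.3375\ldots$, and $-\ell=-1.01879\ldots$ is the first zero of $\mathrm{Ai}'$.*

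*(b) The soliton is snake-unstable under the conditions in the last column of Table I.*

**Table I.** The two stable columns follow from Eq. (3) with $\theta=1$ and $\theta=1/2$.

| | Snake-stable | Also snake-stable | Snake-unstable |
|---|---|---|---|
| Unitarity, $\gamma=2/3$ | $\alpha\le2.41$ | $\alpha\le2.46-0.375/\lambda$ | $\alpha\ge3.1+\min(0.6,\,0.8/\lambda^2)$ |
| BEC limit, $\gamma=1$ | $\alpha\le2.33$ | $\alpha\le2.35-0.25/\lambda$ | $\alpha\ge2.9+\min(0.6,\,0.8/\lambda^2)$ |
| Any $2/3\le\gamma\le1$ | $\alpha\le2.33$ | — | $\alpha\ge3.7$ |

### B. Three operator inequalities

We use two classical tools. The first is the ground-state representation [16]: for $\phi>0$ in a domain and $f$ vanishing on its boundary,

$$L[f]=\int\frac{L\phi}{\phi}f^2+\frac12\int\phi^2\left|\nabla\frac f\phi\right|^2\ \ge\ \int\frac{L\phi}{\phi}f^2 . \tag{4}$$

This holds first for compactly supported $f$, and the inequality extends by density. With $\phi=u$ it gives

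$$L_-[f]\ge0\quad\text{whenever } f=0 \text{ on } z=0. \tag{5}$$

The second tool is a maximum principle. Let $\Omega$ be $\{z>0\}$ or $\{x>0,\ z>0\}$, and let $U\ge0$. If $(L_++U)f\ge0$ in $\Omega$ and $f\ge0$ on its boundary, then $f\ge0$ in $\Omega$. Indeed, multiplying by the negative part $f_-$ gives $L_+[f_-]\le0$, while Eq. (5) gives $L_+[f_-]\ge2\gamma\int Wf_-^2$.

Define the following functions, all even in $z$:

$$g=\frac uz>0,\qquad k=-\frac{u_r}{ru},\qquad D=1-\frac{u_z}{g},\qquad X=1-D+kz^2 .$$

**Lemma 1.** *For $r>0$ one has $X>0$, and*

$$L_+^{(1)}\ge\frac{\beta z^2}{X},\qquad L_+^{(1)}\ge\frac1{2r^2}-\epsilon . \tag{6}$$

*On functions that vanish at $z=0$,*

$$L_-^{(1)}\ge\frac{X-7/8}{z^2}. \tag{7}$$

*Proof.* Differentiating the stationary equation gives $L_+u_x=-xu$ and $L_+u_z=-\epsilon^2zu$. Introduce

$$R=xu_z-zu_x=xgX,\qquad S=u_z+\epsilon zu,\qquad Y=g-u_z=gD .$$

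Using also $L_+u=2\gamma Wu$, the product rule gives

$$L_+R=\beta xzu,\qquad (L_++\epsilon)S=2\gamma\epsilon Wzu,\qquad (L_++z^{-2})Y=(2\gamma W+\epsilon^2z^2)g . \tag{8}$$

On $z=0$ we have $R=xu_z$, $S=u_z$ and $Y=0$. On $x=0$ we have $R=0$. The maximum principle therefore gives $R\ge0$ for $x>0$, and $S\ge0$ and $Y\ge0$ everywhere. The strong maximum principle makes the first two inequalities strict. Thus $X>0$ and $D\ge0$.

Equation (4) with $\phi=R$ gives the first inequality in (6). With $\phi=S$ it gives $L_+\ge-\epsilon$, which implies the second. Finally, for $\phi=xz^{-1/2}u$ in the region $x,z>0$,

$$\frac{L_-\phi}{\phi}=k-\frac3{8z^2}+\frac{1-D}{2z^2}=\frac{X-7/8+D/2}{z^2}.$$

Since $D\ge0$, this gives (7). The half-space $z<0$ follows by symmetry. ∎

### C. Reduction to a scalar eigenvalue

Let $e$ be the lowest eigenvalue of $L_-^{(1)}$. The following reduction is standard once $L_+$ is known to be positive.

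**Lemma 2.** *The soliton is snake-unstable if and only if $e<0$. If $m\ge1$ and $L_-^{(m)}[F]<0$, there is a mode proportional to $e^{\Gamma t}$ with $\Gamma>0$ and*

$$\Gamma^2\ge-\frac{L_-^{(m)}[F]}{\langle F,(L_+^{(m)})^{-1}F\rangle}. \tag{9}$$

*Proof.* All the operators have discrete spectrum, and $L_+^{(m)}\ge L_+^{(1)}>0$ by Eq. (6). A mode of Eq. (2) is therefore a null vector of

$$K(\Gamma)=L_-^{(m)}+\Gamma^2(L_+^{(m)})^{-1}.$$

If $e\ge0$, then $L_-^{(m)}\ge0$, which forces $\Gamma^2\le0$.

Conversely, $K(\Gamma)$ has a negative eigenvalue when $\Gamma^2$ is below the right side of (9). It is positive for large $\Gamma$. Otherwise there would be unit vectors of bounded energy with $\langle q,(L_+^{(m)})^{-1}q\rangle\to0$, and compactness would give a unit vector on which this positive form vanishes. The lowest eigenvalue of $K(\Gamma)$ is continuous, so it vanishes at some $\Gamma$ satisfying (9). ∎

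## III. The stable region across the crossover

To prove part (a) we must bound $L_-^{(1)}$ from below without knowing $W$. The potential $W$ drops out of the identity

$$(2\gamma+1)L_-=2\gamma H+L_+ . \tag{10}$$

Lemma 1 still contains the unknown function $X$. However, $X$ appears in the denominator of (6) and in the numerator of (7), so the two can be played against each other.

Take a smooth $F(r,z)$ with compact support in $r>0$. Such functions are dense in the form domain. For $\nu\ge0$ put

$$F_1=\frac{F}{\sqrt{1+\nu^2z^2}},\qquad F_2=\nu zF_1 ,$$

so that $F_1^2+F_2^2=F^2$. The localization formula [16] here reads

$$|\nabla F_1|^2+|\nabla F_2|^2=|\nabla F|^2+\frac{\nu^2F_1^2}{1+\nu^2z^2}.$$

It follows that

$$L_-^{(1)}[F]\ge L_-^{(1)}[F_1]+L_-^{(1)}[F_2]-\frac{\nu^2}2\int F_1^2 .$$

We apply Eq. (7) to $F_2$. To $F_1$ we apply Eq. (10) and the two bounds (6), with weights $\theta$ and $1-\theta$. Writing $(2\gamma+1)\nu^2=\beta\zeta^2$, we obtain

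$$(2\gamma+1)L_-^{(1)}[F]\ge2\gamma H^{(1)}[F_1]+\int\left\{(1-\theta)\Big(\frac1{2r^2}-\epsilon\Big)+\beta\Big(\frac{\theta z^2}{X}+\zeta^2X-\frac{11}8\zeta^2\Big)\right\}F_1^2 .$$

Now $\theta z^2/X+\zeta^2X\ge2\zeta\sqrt\theta\,|z|$, and the soliton disappears from the problem. The right side is at least the expectation in $F_1$ of

$$\begin{aligned}&2\gamma\left[-\frac12\nabla_\perp^2+\frac{r^2}2+\frac{1+(1-\theta)/2\gamma}{2r^2}\right]+\gamma\epsilon^2\left[-\partial_z^2+z^2\right]\\&\quad+\beta\left[-\gamma\partial_z^2+2\zeta\sqrt\theta\,|z|-\frac{11}8\zeta^2\right]-(1-\theta)\epsilon-2\gamma\alpha .\end{aligned}\tag{11}$$

Here we split the axial kinetic energy using $\epsilon^2+\beta=1$.

Each bracket is exactly solvable. The first is a planar oscillator with lowest eigenvalue $1+\sqrt{1+(1-\theta)/2\gamma}$. The second has lowest eigenvalue 1. The third is an Airy problem with lowest eigenvalue

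$$\ell\,\gamma^{1/3}(2\zeta\sqrt\theta)^{2/3}-\frac{11}8\zeta^2 .$$

The maximum of this expression over $\zeta$ is $\frac43\ell^{3/2}\sqrt{8\gamma\theta/33}=2\kappa\sqrt{\gamma\theta}$.

With the optimal $\zeta$, the operator (11) is thus at least $2\gamma(\alpha_\theta-\alpha)$. Hence $e\ge0$ for $\alpha\le\alpha_\theta$, and Lemma 2 proves part (a). ∎

For $\theta=1$ the bound takes the simple form

$$\alpha\le2+\frac1{2\lambda^2}+\frac{\kappa}{\sqrt\gamma}\Big(1-\frac1{\lambda^2}\Big).$$

The right side exceeds $1+3/(2\lambda)$, so the stable range is nonempty in every cigar-shaped trap.

## IV. Snake instability of unitary Fermi gases

For part (b) we bound $W$ from above and exhibit a function with $L_-^{(m)}[F]<0$. In this section $\gamma\le1$.

### A. An upper bound on the density

Let $T$ be the kink of the uniform gas, that is, the odd solution of $T''=-2T(1-|T|^{2\gamma})$ with $T(\infty)=1$. Its first integral satisfies

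$$T'^2=2(1-T^2)-\frac{2}{\gamma+1}\left(1-|T|^{2\gamma+2}\right)\le b^2(1-T^2)^2,\qquad b^2=\frac{2\gamma}{\gamma+1}.$$

The inequality follows from $n^\gamma\le1-\gamma+\gamma n$ with $n=T^2$. Hence $T(\xi)\le\tanh b\xi$ for $\xi\ge0$.

**Lemma 3.** *Let $w=Ae^{-cr^2}$ with $A>0$ and $c\ge0$. Put $\tau_0=c/\gamma$ and $\tau_1=\tau_0+c$. Suppose that*

$$w\ge\alpha-\tau-\tfrac12(1-\tau^2)r^2\quad\text{for all } r \text{ and for } \tau=\tau_0,\tau_1. \tag{12}$$

*Then $W\le w\,|\tanh(b\sqrt w\,z)|^{2\gamma}$.*

*Proof.* For $z>0$ put $\xi=\sqrt w\,z$ and $\bar u=w^{1/2\gamma}T(\xi)$. Let $\chi=\xi T'/T$. Since $T$ is concave, $0<\chi\le1$ and $\xi\chi'\le\chi(1-\chi)$. From $\partial_r\ln\bar u=-r(\tau_0+c\chi)$ we find

$$\frac{\nabla_\perp^2\bar u}{\bar u}=-2(\tau_0+c\chi)+r^2\left[(\tau_0+c\chi)^2+c^2\xi\chi'\right]\le(1-\chi)(\tau_0^2r^2-2\tau_0)+\chi(\tau_1^2r^2-2\tau_1).$$

The kink equation gives $-\bar u_{zz}/2\bar u+\bar u^{2\gamma}=w$. Averaging the two inequalities (12) with weights $1-\chi$ and $\chi$ then yields $(H+\bar u^{2\gamma})\bar u\ge0$.

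Let $f=\max(u-\bar u,0)$ for $z>0$. This function has finite energy, because $f\le u$ and $|\nabla\bar u|\le(\tau_1r+1/z)\bar u$. Where $f>0$,

$$L_-(u-\bar u)\le-(W-\bar u^{2\gamma})\bar u<0 .$$

So $L_-[f]<0$ unless $f=0$. By Eq. (5), $f=0$, that is, $u\le\bar u$. ∎

For $c=0$, condition (12) holds with $A=\alpha$. For $c>0$ and $\tau<1$, the inequality $\exp(x-1)\ge x$ shows that it holds if

$$A\ge d_\tau\exp\left(\frac{\alpha-\tau}{d_\tau}-1\right),\qquad d_\tau=\frac{1-\tau^2}{2c}. \tag{13}$$

### B. The bending mode

For $\sigma>c$ we take the trial function

$$F=r^me^{-\sigma r^2/2}\,w^{1/4}\,\mathrm{sech}(b\sqrt w\,z).$$

The last two factors have a norm in $z$ that is independent of $r$, so the cross term in the radial kinetic energy vanishes. With the normalized weight $\mathrm{sech}^2s$ one has

$$\langle|\tanh s|^{2\gamma}\rangle=\frac1{2\gamma+1},\qquad\langle s^2\rangle=\frac{\pi^2}{12},\qquad\Big\langle\big(\tfrac12-s\tanh s\big)^2\Big\rangle=\frac{\pi^2+3}{36}\equiv J .$$

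The radial averages are $\langle r^2\rangle=(m+1)/\sigma$ and $\langle e^{\mp cr^2}\rangle=(1\pm c/\sigma)^{-m-1}$. For normalized $F$, Lemma 3 therefore gives

$$L_-^{(m)}[F]\le\frac{m+1}2\left(\sigma+\frac{1+Jc^2}\sigma\right)+\frac{\Lambda A}{(1+c/\sigma)^{m+1}}+\frac{Z\epsilon^2}{A(1-c/\sigma)^{m+1}}-\alpha , \tag{14}$$

where

$$\Lambda=\frac{b^2}6+\frac1{2\gamma+1},\qquad Z=\frac{\pi^2}{24b^2}.$$

For $m=1$ this has the form

$$e\le B_0+B_1A-\alpha+B_2\epsilon^2/A. \tag{15}$$

We use the following parameters, with the $B_i$ rounded up.

- At unitarity, $\Lambda=59/105$. We take $c=1/5$ and $\sigma=4/5$, so that $\tau_0=0.3$ and $\tau_1=0.5$. Then $(B_0,B_1,B_2)=(2.0679,\ 0.35962,\ 0.914)$.
- In the BEC limit, $\Lambda=1/2$. We take $c=1/4$ and $\sigma=5/6$, so that $\tau_0=0.25$ and $\tau_1=0.5$. Then $(B_0,B_1,B_2)=(2.0602,\ 0.29586,\ 0.840)$.

**Table II.** Admissible pairs $(\alpha,A)$. The third column is the larger right side of Eq. (13). Computed entries are rounded up.

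| $\gamma$ | $\alpha$ | Required $A$ | Chosen $A$ | $B_0+B_1A-\alpha$ | $B_2/A$ |
|---|---|---|---|---|---|
| 2/3 | 3.1 | 2.8656 | 2.866 | −0.001 | 0.319 |
| 2/3 | 3.7 | 3.8011 | 3.81 | −0.261 | 0.240 |
| 2/3 | 4.9 | 7.2087 | 7.21 | −0.239 | 0.127 |
| 1 | 2.9 | 2.8348 | 2.835 | −0.001 | 0.297 |
| 1 | 3.5 | 4.0775 | 4.08 | −0.232 | 0.206 |
| 1 | 4.3 | 6.9504 | 6.96 | −0.180 | 0.121 |

Condition (12) is linear in $(\alpha,A)$, so the segment joining two rows with the same $\gamma$ is admissible. The bound (15) is convex along it. At unitarity there are three ranges to check.

1. For $\alpha=3.1+0.6\delta$ with $0\le\delta\le1$, we get $e\le-0.001(1-\delta)-0.261\delta+0.319\epsilon^2$. If $\alpha\ge3.1+0.8\epsilon^2$, then $\epsilon^2\le0.75\delta$, and $e<0$.
2. For $3.7\le\alpha\le4.9$, the bound is negative at both ends even for $\epsilon=1$. Hence $e<0$ throughout.
3. For $\alpha\ge4.9$, take $c=0$, $A=\alpha$ and $\sigma=1$. Then $e\le2-(1-\Lambda)\alpha+Z/\alpha<0$.

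The BEC limit follows in the same way from the last three rows, with $\alpha\ge4.3$ in the third step.

For $2/3\le\gamma\le1$ we keep $c=1/5$ and $\sigma=4/5$. Both $\Lambda$ and $Z$ decrease with $\gamma$, and $\tau_0,\tau_1\in[0.2,0.5]$. The right side of (12) is convex in $\tau$, so it suffices to add a check at $\tau=0.2$. This requires $A\ge3.80$ at $\alpha=3.7$ and $A\ge6.26$ at $\alpha=4.9$. The second and third rows satisfy these conditions, so steps 2 and 3 apply unchanged. Lemma 2 completes the proof of part (b). ∎

## V. Nonlinear stability and the solitonic vortex

The sign of $e$ also has a nonlinear meaning. We adapt the convexity argument of Ignat *et al.* [17], following the soliton–vortex alternative that Aftalion and Nguyen [13] proved for a strip.

Let $\mathcal X$ be the class of fields with $\Psi(-x,y,-z)=-\Psi(x,y,z)$. It contains the soliton and the bending mode proportional to $\cos\varphi$. Equation (1) preserves this class, the norm $N=\int|\Psi|^2$, and the energy

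$$E=\int\left[\tfrac12|\nabla\Psi|^2+V|\Psi|^2+G(|\Psi|^2)\right],\qquad G(n)=\frac{n^{\gamma+1}}{\gamma+1}.$$

**Proposition.** *Minimize $E$ in $\mathcal X$ at $N=\int u^2$. If $e\ge0$, the minimizers are exactly $e^{i\vartheta}u$. If $e<0$, they are exactly $e^{i\vartheta}(v_1\pm iv_2)$, where $v_1$ has the sign of $z$ and $v_2$ has the sign of $x$. This is a straight vortex along the $y$ axis. Each minimizer is stable, up to a global phase, under the nonlinear evolution in $\mathcal X$.*

*Proof.* Write $\mathcal X=\mathcal X_z\oplus\mathcal X_x$, where $\mathcal X_z$ consists of functions odd in $z$ and even in $x$, and $\mathcal X_x$ of the reverse. First minimize $E[v_1+iv_2]$ at fixed $N$ over real $v_1\in\mathcal X_z$ and $v_2\in\mathcal X_x$. A minimizer exists because the trap makes minimizing sequences precompact. We may assume $zv_1\ge0$ and $xv_2\ge0$.

Let $\rho=v_1^2+v_2^2$, and let $\alpha'$ be the Lagrange multiplier. The operator $h=-\frac12\nabla^2+V+\rho^\gamma-\alpha'$ annihilates both components. A nonzero component is the nondegenerate ground state of $h$ in its subspace. If a component vanishes, the second variation gives $h\ge0$ in that subspace. So $h\ge0$ on $\mathcal X$.

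For any $\Psi\in\mathcal X$ of norm $N$,

$$E[\Psi]-E[v_1+iv_2]=h[\Psi]+\int\left[G(|\Psi|^2)-G(\rho)-G'(\rho)(|\Psi|^2-\rho)\right]. \tag{16}$$

Both terms are nonnegative, and $G$ is strictly convex. The minimizers in $\mathcal X$ are therefore the null vectors of $h$ with density $\rho$.

Suppose $v_1=0$. Since $h\ge0$ on $\mathcal X_z$, the maximum principle holds in $z>0$ for $h+2\gamma\rho^\gamma$. As in Eq. (8), $R=(x\partial_z-z\partial_x)v_2$ satisfies $(h+2\gamma\rho^\gamma)R=\beta xzv_2\ge0$ there, and it vanishes on $z=0$. So $R\ge0$ for $z>0$. But $R=-z\partial_xv_2<0$ on $x=0$ by Hopf's lemma. This contradiction shows that $v_1\ne0$.

If $e\ge0$, then $L_-\ge0$ on $\mathcal X$, and Eq. (16) holds with $(v_1,v_2)=(u,0)$. Every minimizer then vanishes on $z=0$. It has no component along the nodeless ground state in $\mathcal X_x$, and so equals $e^{i\vartheta}u$.

If $e<0$, then $v_2\ne0$. Otherwise Eq. (16), applied within $\mathcal X_z$, would give $v_1=u$ and hence $h=L_-\ge0$ on $\mathcal X_x$. A minimizer therefore has the form $c_1v_1+c_2v_2$. Its density on the planes $x=0$ and $z=0$ gives $|c_1|=|c_2|=1$, and its density elsewhere gives $\mathrm{Re}\,c_1\bar c_2=0$.

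For $\gamma<2$, Eq. (1) is globally well posed in our energy space and conserves $E$ and $N$ [18]. Precompactness of minimizing sequences then gives stability of the set of minimizers, by the argument of Cazenave and Lions [19]. The two circles of vortices are disjoint, so each is stable separately. ∎

Table I can thus be read nonlinearly. In its stable columns the soliton is stable in $\mathcal X$. In its last column a stationary solitonic vortex exists, has lower energy than the soliton at the same particle number, and is stable in $\mathcal X$.

## VI. Comparison with experiment

The bound (14) also controls the growth rate. For $m\ge2$, Eq. (6) implies $L_+^{(m)}\ge(m^2-1)/2r^2$, so that

$$\langle F,(L_+^{(m)})^{-1}F\rangle\le\frac{2\langle r^2\rangle}{m^2-1}=\frac{2}{(m-1)\sigma}.$$

Taking $c=0$ and $A=\alpha$ in Eqs. (9) and (14), we obtain

$$\Gamma^2\ge\frac{(m-1)\sigma}2\left[(1-\Lambda)\alpha-\frac{m+1}2\Big(\sigma+\frac1\sigma\Big)-\frac{Z}{\alpha\lambda^2}\right] \tag{17}$$

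whenever the bracket is positive.

For the MIT experiment [5] we use the values of Ref. [7]: $\lambda=6.5$, $\omega_z=2\pi\times10.66$ Hz and $\alpha=73.8$. With $\sigma=1$, every azimuthal number $1\le m\le31$ is unstable. With $m=7$ and $\sigma=4$, Eq. (17) gives $\Gamma>13.5\,\omega_\perp$. The e-folding time is then below 0.2 ms, against an axial period of 94 ms. Within Eq. (1), a planar soliton at the centre of this cloud is thus rapidly unstable, in line with the later observations [6].

The value 4.2 was obtained in Ref. [7] from axially symmetric initial states. Equation (1) preserves that symmetry, so the modes with $m\ge1$ are not seeded. In the BEC limit the ring mode becomes unstable at 3.9, well after the bending mode at 2.65 [9]. This suggests that 4.2 marks the ring instability. Whatever its origin, our theorem shows that the stationary unitary soliton is unstable for all $\alpha\ge3.7$ at every $\lambda>1$.

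Reference [7] considered solitons released off centre, with $\alpha$ evaluated at the release point. We expect our bounds to apply there in a long trap, but we have not proved this. If they do, the Thomas–Fermi scaling $\alpha\propto(N/\lambda)^{1/3}$ raises the required aspect ratio by a factor of at least $(4.2/3.1)^3\approx2.5$.

## VII. Conclusions

We have proved explicit stability and instability conditions for the stationary dark soliton of the order-parameter equation in every cigar-shaped harmonic trap. In a long trap at unitarity, they place the onset of bending between $2.46\,\hbar\omega_\perp$ and $3.1\,\hbar\omega_\perp$, in place of $4.2\,\hbar\omega_\perp$. In the BEC limit they enclose the numerical value 2.65. The same conditions decide the exchange of stability between the soliton and the solitonic vortex.

Two questions remain open. We have not shown that $e$ changes sign only once inside the undecided interval. Our stability statements also do not cover axisymmetric perturbations that are even in $z$, which include the axial oscillation of the soliton. The instability statements carry no such restriction.

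## References

1. E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP **67**, 1583 (1988).
2. A. E. Muryshev, H. B. van Linden van den Heuvell, and G. V. Shlyapnikov, Phys. Rev. A **60**, R2665 (1999).
3. D. L. Feder *et al.*, Phys. Rev. A **62**, 053606 (2000).
4. J. Brand and W. P. Reinhardt, Phys. Rev. A **65**, 043612 (2002).
5. T. Yefsah *et al.*, Nature **499**, 426 (2013).
6. M. J. H. Ku *et al.*, Phys. Rev. Lett. **113**, 065301 (2014); **116**, 045304 (2016).
7. W. Wen, C. Zhao, and X. Ma, Phys. Rev. A **88**, 063621 (2013), arXiv:1309.7408.
8. A. Cetoli, J. Brand, R. G. Scott, F. Dalfovo, and L. P. Pitaevskii, Phys. Rev. A **88**, 043639 (2013).
9. A. Muñoz Mateo and J. Brand, Phys. Rev. Lett. **113**, 255302 (2014); see also arXiv:1510.01465.
10. G. Lombardi, W. Van Alphen, S. N. Klimin, and J. Tempere, arXiv:1612.07558.
11. *Variational approach to the snake instability of a Bose-Einstein condensate soliton*, arXiv:2507.04926.
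12. A. Aftalion, P. Gravejat, and E. Sandier, arXiv:2411.16482.
13. A. Aftalion and L. Nguyen, arXiv:2512.01506.
14. P. Gravejat and S. Parmeshwar, arXiv:2612.07776.
15. H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).
16. H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Chaps. 2 and 3.
17. R. Ignat, L. Nguyen, V. Slastikov, and A. Zarnescu, arXiv:1708.05040.
18. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003), Sec. 9.2.
19. T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
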